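\documentclass[preprint,aps]{revtex4-1}
\usepackage{amsmath}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathcal R}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{Low temperature universality of the Meissner-Berret ratio in amorphous systems: role of block shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ratio $\gamma_l/\gamma_t$ of the couplings of low energy excitations in glasses to longitudinal and transverse phonons is close to $1.6$. Block theories equate it to the ratio $c_l/c_t$ of sound speeds, which is typically larger and varies more. We keep the idea that a block excitation is selected by its elastic energy, but treat this energy as a tensor form and leave the size and shape of the block arbitrary. From this hypothesis we prove that $\gamma_l/\gamma_t\ge 4/\sqrt7\approx1.512$ for every Poisson ratio $\nu\ge0$. For $0\le\nu\le1/3$ we also prove an explicit upper bound, which rises from $1.732$ to $1.859$. Both bounds are optimal and contain no molecular parameter. The reported experimental range is $1.44$ to $1.84$. For spherical blocks the relation $\gamma_l/\gamma_t=c_l/c_t$ holds only at $\nu=1/5$, and for $0.29\le\nu\le1/3$ no shape can produce it.
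\end{abstract}

\maketitle

\section{Introduction}

Below about $1$ K, sound in a glass is scattered by localized excitations, usually modelled as tunnelling two level systems \cite{ahv,plt}. Their couplings $\gamma_l,\gamma_t$ to the two phonon branches vary several-fold between materials. Yet the Meissner-Berret (MB) ratio $\R=\gamma_l/\gamma_t$ is reported to lie between $1.44$ and $1.84$ for 18 glasses \cite{mb,zl}. The tunnelling model does not explain this \cite{yc}. A tensor description of the coupling gives $\R>1$ \cite{anghel}, but symmetry alone allows any value from $2/\sqrt3$ upward.

Several theories go further. Zhou and Leggett \cite{zl} related $\R$ to $c_l/c_t$ by renormalising the coupled block model of \cite{vl}. Shukla \cite{shukla} obtained $\R=c_l/c_t$ by balancing a phonon mediated energy $\gamma^2/(\rho c^2R_0^3)$ against a dispersion energy, for spherical blocks of radius $R_0$. The same scaling $\gamma\propto c$ appears in \cite{lw}. The balance in \cite{shukla} is imposed on each branch separately. An excitation, however, has one stress tensor, and its elastic energy involves both branches together. Moreover $c_l/c_t$ runs from $1.53$ to $2.17$ in the data of \cite{shukla}, with mean $1.82$, whereas $\R$ has mean $1.60$.

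The work closest to ours is that of Buchenau \cite{buch}. He took a spherical Eshelby inclusion, assumed a constant density of states in its six dimensional distortion space, and identified the coupling with the derivative of the misfit energy. This gives
\begin{equation}
\R^2=\frac43+\frac{20}{3}\,\frac{1+\nu}{7-5\nu}.
\label{buch}
\end{equation}
We borrow his idea of averaging over surfaces of constant energy in six dimensions. Our energy is a different one, the phonon self-energy, which is the tensor form of the energy scale used in \cite{shukla}.

Glasses built from networks, layers and chains are unlikely to have blocks of a common shape. An explanation of universality should therefore control all shapes at once. Our main result, eqs.(\ref{low}) and (\ref{up}), gives the exact range of $\R$ over all shapes and mixtures of shapes for $0\le\nu\le1/3$. To our knowledge no such bounds were known. Related shape independent bounds in the theory of composites \cite{mk} limit bulk and shear traces separately, whereas $\R$ depends on their ratio.

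The paper is arranged as follows. Section II sets up the model and its one statistical hypothesis. Section III solves three special shapes. Section IV gives the general bounds, with the longer proof in appendix A. Section V compares them with published data, and section VI concludes.

\section{Role of interactions: relevant energy}

The medium is isotropic, with mass density $\rho$. Throughout we write
\begin{equation}
r=\frac{c_l}{c_t},\qquad x=\frac1{r^2},\qquad \kappa=1-x,\qquad t=r^2-1=\frac{\kappa}{x}=\frac1{1-2\nu}.
\end{equation}
Thus $0\le\nu\le1/3$ means $1\le t\le3$, or $\sqrt2\le r\le2$.

\subsection{Interaction of a block with phonons}

An excitation carries a stress $P\,w(\mathbf z)$. Here $P$ is a real symmetric $3\times3$ tensor, and $w\ge0$ is a localized profile with $\int w=1$ and $\int w^2=1/\Omega<\infty$. For a uniformly stressed block, $w$ is constant inside the block and $\Omega$ is its volume. The coupling to a strain $\epsilon$ is $\int w\,P\!:\!\epsilon$.

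A long wave with direction $n$ and polarization $m$ couples through $m\cdot Pn$. Averaging its square over orientations and over excitations (denoted by a bar) gives
\begin{equation}
\gamma_l^2=\frac{\overline{(\tr P)^2}+2\,\overline{\tr P^2}}{15},\qquad
\gamma_t^2=\frac{3\,\overline{\tr P^2}-\overline{(\tr P)^2}}{30}.
\end{equation}
Hence $\R$ is an increasing function of a single number,
\begin{equation}
\R^2=\frac{2(2+\theta)}{3-\theta},\qquad \theta=\frac{\overline{(\tr P)^2}}{\overline{\tr P^2}}.
\label{Rtheta}
\end{equation}

The medium relaxes around the stress. A phonon of wavevector $kn$ feels a force proportional to $k\,\hat w\,Pn$. Its stiffness is $\rho c_l^2k^2$ along $n$ and $\rho c_t^2k^2$ across $n$. Minimizing mode by mode lowers the energy by the standard amount \cite{esh,kh}
\begin{equation}
E(P)=\frac{q(P)}{2\rho c_t^2\Omega},\qquad
q(P)=\big\langle\,|Pn|^2-\kappa\,(n\cdot Pn)^2\big\rangle .
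\label{q}
\end{equation}
Here $\langle f\rangle=\Omega\int d^3k\,(2\pi)^{-3}|\hat w(\mathbf k)|^2f(\mathbf k/k)$ is a probability average over directions. The cross term of this energy for two distant blocks is their usual inverse cube interaction.

\subsection{Selection of the excitations}

Our hypothesis is the following.

\medskip
\noindent\textbf{(H)} \emph{For a given profile $w$, the density of excitations in the six dimensional space of tensors $P$ depends on $P$ only through $E(P)$. The blocks are randomly oriented.}
\medskip

The function of $E$ is arbitrary, apart from having a finite mean energy, and may differ from block to block. A balance against a dispersion energy, in the spirit of \cite{shukla}, corresponds to $\delta(E-E_{\rm disp})$. A Boltzmann factor in $E$ frozen at the glass transition is another example. A third is the selection of nearly unstable soft modes \cite{spm} from a flat distribution of couplings, since relaxation lowers a spring constant by $2E$. We do not derive (H) from a molecular Hamiltonian. The results below are exact consequences of it.

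Regard $q$ as a positive operator on symmetric tensors and let $\Sigma=q^{-1}$. By (H), the distribution of $q^{1/2}P$ is spherically symmetric in six dimensions. Therefore $\overline{P\otimes P}=\lambda\Sigma$ for some scalar $\lambda$, and
\begin{equation}
\theta=\frac ND,\qquad N=I\!:\!\Sigma\!:\!I,\qquad D={\rm Tr}\,\Sigma,
\label{ND}
\end{equation}
where Tr is the six dimensional trace. The size of the block and the energy scale have dropped out. A mixture of blocks has $\theta=\sum\lambda N/\sum\lambda D$, so any bound valid for every single profile holds for mixtures too.

\section{Shape of a basic block}

\emph{Sphere.} The average is isotropic. The form $q$ has eigenvalue $x/3$ on $I$ and $(3+2x)/15$ on the five traceless tensors. So $N=9r^2$ and $D=3r^2+75/(3+2x)$, which gives
\begin{equation}
\R_{\rm sphere}^2=\frac{8+2r^2}{5}.
\label{sphere}
\end{equation}
This equals $r^2$ only at $r^2=8/3$, that is at $\nu=1/5$, where $\R=1.633$. At this well known point Eshelby's tensor for a sphere is a multiple of the identity \cite{esh}.

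\emph{Needle.} For a long circular rod along axis 3, $\langle n_3^2\rangle\to0$. Only the component $P_{33}$ becomes soft, so $\theta\to1$ and $\R\to\sqrt3$ for every $\nu$.

\emph{Disc.} Take a smooth circular profile of thickness $\ell\to0$. Then $q$ is of order one on the components $P_{i3}$ and of order $\ell$ on the in-plane tensors, which therefore dominate $\Sigma$. For in-plane wavenumber $K$, the $k_3$ integrals of $K^2/k^2$ and $K^4/k^4$ are $\pi K$ and $\pi K/2$. The in-plane form is thus proportional to the average of $|Pe|^2-\frac\kappa2(e\cdot Pe)^2$ over in-plane unit vectors $e$. Its eigenvalues are proportional to $1-\kappa/2$ for the dilation and $1-\kappa/4$ for the two shears. Hence $\theta=(8-2\kappa)/(12-5\kappa)$ and
\begin{equation}
\R_{\rm disc}^2=\frac{8(5r^2+3)}{15r^2+13}.
\label{disc}
\end{equation}
As $\nu$ goes from $0$ to $1/2$, $\R_{\rm disc}$ moves only from $1.555$ to $1.633$.

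\section{Ratio of coupling strengths for arbitrary blocks}

The closeness of these three results reflects a general fact, which is the central result of this paper.

\medskip
\noindent\textbf{Theorem.} \emph{Assume (H), with any mixture of profiles. For every $\nu\ge0$,}
\begin{equation}
\R\ge\frac4{\sqrt7}\approx1.512.
\label{low}
\end{equation}
\emph{For $0\le\nu\le1/3$,}
\begin{equation}
\R\le\R_+=2\sqrt{\frac{2t+v^2}{t+3v^2}},\qquad
v=\frac{r^2+\sqrt{r^4-r^2-1}}{r^2+1}.
\label{up}
\end{equation}
\emph{At each $\nu$ in the stated ranges, each bound is approached by a sequence of profiles.}
\medskip

The values of $\R_+$ at $\nu=0,\,1/4,\,1/3$ are $1.732,\ 1.789,\ 1.859$.

\subsection{Lower bound}

Let $A=\langle nn\rangle$. It is positive definite, with eigenvalues $a_i$ summing to one. Write $q=T-\kappa M$, where
\[
TS=\tfrac12(AS+SA),\qquad MS=\langle(n\cdot Sn)\,nn\rangle .
\]
As quadratic forms $0\le M\le T$, so the series $\Sigma=\sum_{j\ge0}\kappa^j(T^{-1}M)^jT^{-1}$ converges.

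The key observation is that $\Sigma$ maps positive semidefinite matrices to positive semidefinite matrices. Indeed $M$ does so by its definition, and so does
\[
T^{-1}S=\int_0^\infty e^{-\tau A/2}\,S\,e^{-\tau A/2}\,d\tau .
\]
In particular $X_n=\Sigma(nn)$ is positive semidefinite, so $(\tr X_n)^2\ge\tr X_n^2$.

Now vary $\kappa$ at fixed profile. Since $d\Sigma/d\kappa=\Sigma M\Sigma=\langle X_n\otimes X_n\rangle$,
\begin{equation}
\frac{dN}{d\kappa}=\langle(\tr X_n)^2\rangle\ \ge\ \langle\tr X_n^2\rangle=\frac{dD}{d\kappa}.
\label{mono}
\end{equation}
Also $qI=(1-\kappa)A$, so $\langle X_n\rangle=\Sigma A=I/(1-\kappa)$ and $dN/d\kappa\ge9/(1-\kappa)^2$. At $\kappa=0$ we have $N=h$ and $D=h+o$, with
\[
h=\sum_i\frac1{a_i},\qquad o=\sum_{i<j}\frac2{a_i+a_j}.
\]
Integrating from $\kappa=0$ gives
\begin{equation}
D-N\le o,\qquad N\ge h+9t .
\label{two}
\end{equation}

Popoviciu's inequality \cite{pop} states that for a convex function $f$,
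\[
\sum_{i=1}^3f(a_i)+3f\Big(\frac{a_1+a_2+a_3}3\Big)\ge2\sum_{i<j}f\Big(\frac{a_i+a_j}2\Big).
\]
With $f(a)=1/a$ it reads $h+9\ge2o$. For $t\ge1$, eq.(\ref{two}) then gives $D-N\le N/2$. Thus $\theta\ge2/3$, which by eq.(\ref{Rtheta}) is eq.(\ref{low}).

\subsection{Upper bound}

For $1\le t\le3$, let $\Theta=1+\eta\ge1$ be the solution of
\begin{equation}
(1-\eta)\,t=\big(\sqrt\Theta+\sqrt{2\kappa\eta}\,\big)^2 .
\label{Theta}
\end{equation}
It is unique, since the left side decreases with $\eta$ and the right side increases. Substituting $\Theta=2t/(t+v^2)$ turns eq.(\ref{Theta}) into $(t+2)v^2-2(t+1)v+1=0$ with $v\ge1$. So eq.(\ref{up}) is the statement
\begin{equation}
N\le\Theta D,
\label{goal}
\end{equation}
which is proved in appendix A.

Two estimates of $\eta$ are needed. Using $(p+p')^2\le\frac32p^2+3p'^2$ and $\kappa\le3/4$ in eq.(\ref{Theta}) gives $(1-\eta)t\le\frac32+6\eta$. Dividing eq.(\ref{Theta}) by $t$ gives $1-\eta\ge(\sqrt{\Theta/3}+\sqrt{\eta/2})^2$, whose right side is $9/10$ at $\eta=1/5$. Hence
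\begin{equation}
\frac{2t-3}{2t+12}\le\eta<\frac15 .
\label{eta}
\end{equation}

\subsection{Optimality of the bounds}

As with laminates in composite theory \cite{mk}, layered profiles approximate any finite set of directions $n_j$ with weights $m_j$. Inside a ball, take $w\propto\sum_j\sqrt{m_j}\,g(n_j\cdot\mathbf z/\ell)$, where $g\ge0$ is periodic with variance one and mean $g_0$. As $\ell\to0$, $|\hat w|^2$ separates into peaks along $\pm n_j$ of weight $m_j$ and a central peak of weight $O(g_0^2)$. We then let $g_0\to0$.

For the lower bound, weight the directions $(\pm\sqrt\varepsilon,\pm\sqrt\varepsilon,\sqrt{1-2\varepsilon})$ equally. On diagonal tensors, $\Sigma_{ij}=\delta_{ij}/a_i+t$. On the three off-diagonal tensors its eigenvalues are $2/(a_i+a_j-4\kappa a_ia_j)$. As $\varepsilon\to0$ we get $N\sim2/\varepsilon$ and $D\sim3/\varepsilon$, so $\theta\to2/3$.

For the upper bound, put weight $1-\varepsilon$ on axis 3 and share $\varepsilon$ equally between $(\sqrt b,\pm\sqrt{1-b},0)$. With $s=4b(1-b)$, the same formulas in the plane give
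\[
\varepsilon N\to4t+\frac4s,\qquad \varepsilon D\to2t+\frac4s+\frac2{1-\kappa s}.
\]
Therefore $\varepsilon(N-\Theta D)/2\to(1-\eta)t-2\eta/s-\Theta/(1-\kappa s)$. By eq.(\ref{Theta}) this vanishes at $s=\sqrt{2\eta/\kappa}\,/(\sqrt\Theta+\sqrt{2\kappa\eta})$, which is less than one by eq.(\ref{eta}). For $t=1$ the needle already approaches the bound.

\section{Connection to experimental data}

Table I evaluates the formulas for the 15 glasses whose $c_l,c_t,\gamma_l,\gamma_t$ are all listed in table I of \cite{shukla}. Twelve satisfy every bound that applies to them, and none exceeds $\R_+$. The other three, SF4, PMMA and BK7, fall below eq.(\ref{low}) by $0.01$, $0.07$ and $0.13$. The BK7 entry is uncertain, since \cite{zl} quotes $1.44$ as the smallest ratio in the same compilation. Appendix B shows that adding a purely local energy cost to $E$ leaves the upper bound unchanged and relaxes the lower one only to $\sqrt2$.

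The root mean square deviation from the 15 measured ratios is $0.30$ for $\R=c_l/c_t$. It is $0.17$ for eq.(\ref{sphere}), $0.15$ for eq.(\ref{buch}) and $0.12$ for eq.(\ref{disc}). The last three differences are too small to single out a shape. For $0\le\nu\le1/3$, eq.(\ref{buch}) lies within our bounds.

The theorem also shows where $\R=c_l/c_t$ can hold. It requires $4/\sqrt7\le r\le\R_+$. For $\nu\le1/3$ this confines it to $1.51\lesssim r\lesssim1.81$, or $\nu\lesssim0.28$. All nine glasses in table I with $r>1.81$ indeed have $\R<r$.

Since eq.(\ref{low}) has no free parameter, it tests (H). Ratios approaching the pure shear value $2/\sqrt3$ have been inferred for some glasses with $\nu>1/3$ \cite{buch} and found in a soft sphere model \cite{cw}. The theorem shows that no choice of block shape can reconcile these with (H). In such systems something other than the self-energy must suppress changes of volume.

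\section{Conclusion}

If the excitations of a glass are selected by their phonon self-energy, then
\[
1.51<\gamma_l/\gamma_t<1.86\qquad\text{for }0\le\nu\le1/3,
\]
whatever the sizes, shapes and energies of the blocks. Eqs.(\ref{low}) and (\ref{up}) give the exact range at each $\nu$. The near constancy of the MB ratio thus needs neither a constant $c_l/c_t$ nor a universal ratio of molecular lengths, on which our argument is silent.

Two questions remain open. One is a microscopic derivation of (H). The other is the optimal upper bound for $\nu>1/3$. Eq.(\ref{up}) cannot hold for all $\nu$, since the sphere exceeds it at $\nu=2/5$.

\appendix

\section{Derivation of eq.(\ref{goal})}

The proof applies to any distribution of directions with $A$ positive definite.

\subsection{Reduction to a $3\times3$ matrix}

Let $P_*=\Sigma I$, and average the distribution over reflections in the principal planes of $P_*$. The equation $qP_*=I$ is preserved, and so is $N=\tr P_*$. The trace $D$ cannot increase, because ${\rm Tr}\,q^{-1}$ is convex in $q$. We may therefore assume reflection symmetry.

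Put $a_i=\langle n_i^2\rangle$, $\mathbf a=(a_1,a_2,a_3)$, $\one=(1,1,1)$ and $B_{ij}=\kappa\langle n_i^2n_j^2\rangle$. On diagonal tensors $q$ is the matrix $Q=\diag(\mathbf a)-B$. On off-diagonal tensors $\Sigma$ has eigenvalues
\begin{equation}
O_{ij}=\frac2{a_i+a_j-4B_{ij}}.
\label{O}
\end{equation}
With $C=Q^{-1}$, we must show that
\begin{equation}
F=N-\Theta D=2\sum_{i<j}C_{ij}-\eta\tr C-\Theta\sum_{i<j}O_{ij}\le0 .
\end{equation}

We have $Q\one=x\mathbf a$, so $C\mathbf a=r^2\one$. Expanding $C$ in powers of $B$ shows that $C_{ij}\ge0$. Since $B$ is positive semidefinite, so is $C-\diag(1/a_i)$, and this matrix sends $\mathbf a$ to $t\one$. By the Cauchy-Schwarz inequality,
\[
\Delta=C-\diag(1/a_i)-t\,\one\one^{T}
\]
is positive semidefinite, with $\Delta\mathbf a=0$.

Label the axes so that $C_{12}$ is the largest off-diagonal entry of $C$. If $\Delta_{13}$ were positive, $\Delta_{12}$ would be too, contradicting $(\Delta\mathbf a)_1=0$. The same holds for $\Delta_{23}$. Thus $C_{13},C_{23}\in[0,t]$. Define $a=a_3$, $\mu=1-a$, $y=\mu C_{12}$ and
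\[
\bar C=\frac{a_2C_{13}+a_1C_{23}}\mu,\qquad
\hat C=\frac{a_1C_{13}+a_2C_{23}}\mu,\qquad
u=r^2-\hat C,\qquad\beta=\frac1u-x .
\]
Then $\bar C,\hat C\in[0,t]$, $\bar C+\hat C=C_{13}+C_{23}$ and $\beta\ge0$. The first two rows of $\Delta\mathbf a=0$ give
\begin{equation}
t-y-a\bar C=\frac{a_1a_2}\mu\,(\Delta_{11}+\Delta_{22}-2\Delta_{12})\ge0 .
\label{ty}
\end{equation}

\subsection{Estimates for the three pairs}

Let $W=C_{11}+C_{22}-2C_{12}$. Adding the $(1,2)$ and $(2,1)$ entries of $QC=1$ gives
\begin{equation}
B_{12}W=xy+\delta,\qquad
\delta=B_{13}(C_{12}-C_{23})+B_{23}(C_{12}-C_{13})\ge0 .
\label{delta}
\end{equation}
Since $\mu=2/O_{12}+4B_{12}$, the Cauchy-Schwarz inequality yields
\[
\mu(\Theta O_{12}+\eta W)\ge2\big(\sqrt\Theta+\sqrt{2\eta B_{12}W}\big)^2
\ge2\big(\sqrt\Theta+\sqrt{2\eta xy}\big)^2+4\eta\delta .
\]
The function $\phi(y)=(1-\eta)y-(\sqrt\Theta+\sqrt{2\eta xy})^2$ is convex. It has $\phi(0)=-\Theta$, and $\phi(t)=0$ by eq.(\ref{Theta}). So $\phi(y)\le-\Theta(t-y)/t$ on $[0,t]$, and
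\begin{equation}
2C_{12}-\eta(C_{11}+C_{22})-\Theta O_{12}\le-\frac2\mu\Big[\frac\Theta t(t-y)+2\eta\delta\Big].
\label{pair}
\end{equation}

Next, $(C\mathbf a)_3=r^2$ gives $C_{33}=r^2+\mu u/a$. The vectors $\xi=e_3-a\one$ and $\xi'=e_3-\mathbf a$ satisfy
\[
\xi\cdot\xi'=\mu,\qquad \xi\cdot Q\xi=xa\mu+B_{13}+B_{23},\qquad \xi'\cdot C\xi'=\mu u/a .
\]
From $(\xi\cdot\xi')^2\le(\xi\cdot Q\xi)(\xi'\cdot C\xi')$ and eq.(\ref{O}) we obtain
\begin{equation}
B_{13}+B_{23}\ge a\mu\beta,\qquad O_{13}+O_{23}\ge\frac8Y,\qquad Y=1+a-4a\mu\beta,
\label{Y}
\end{equation}
where $0<Y\le1+a\le2$. Combining these estimates, $F/2\le G_1+G_2$ with
\begin{equation}
G_1=\bar C-\frac{\Theta(t-y)}{t\mu}-\frac{2\eta\delta}\mu,\qquad
G_2=\hat C-\frac{4\Theta}Y-\frac\eta2\Big(r^2+\frac{\mu u}a\Big).
\end{equation}
By eq.(\ref{ty}), $G_1\le\bar C\,[1-\Theta a/(t\mu)]$. We distinguish two cases by the sign of the bracket.

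\subsection{The case $\Theta a>t\mu$}

Here $G_1\le0$, so we may assume $G_2>0$. Then $\hat C>2$, which forces $t>2$ and $u<t-1$. Hence $\beta>2/(t^2-1)\ge1/4$ and $Y<1+a^2$.

Eq.(\ref{eta}) gives $t\le\frac32+\eta(t+6)$, so
\[
0<G_2\le\tfrac32+7\eta-4\Theta/Y .
\]
Using $Y\le2$ and $\eta<1/5$, we get $G_2\le5\eta-\frac12<\frac52\eta$. Using $\frac32+7\eta\le\frac{29}{12}\Theta$, we get $Y>48/29$, and therefore $a>4/5$.

Since $C_{13},C_{23}\le\min(t,C_{12})$, eqs.(\ref{delta}) and (\ref{Y}) give $\delta\ge\frac a4(y-\mu t)$. Together with eq.(\ref{ty}),
\[
\mu G_1\le-\Big(\frac\Theta t-\frac\mu a\Big)(t-y)-\frac{\eta a}2(y-\mu t).
\]
The first bracket is at least $\frac{1+\eta}3-\frac14\ge\frac{\eta a}2$. Hence $G_1\le-\eta a^2t/(2\mu)\le-\frac{16}5\eta$, and $G_1+G_2<0$.

\subsection{The case $\Theta a\le t\mu$}

Here $\mu\ge1/4$ and $G_1\le t-\Theta a/\mu$. If $t\le7/4$, then
\[
G_1+G_2\le2t+1-\frac1{1-a}-\frac4{1+a}\le2t-\frac72\le0 .
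\]

For $7/4\le t\le3$ we have
\[
G_1+G_2\le2t+1-\frac{\Theta a}\mu-\frac{\eta r^2}2-u\Big(1+\frac{\eta\mu}{2a}\Big)-\frac{4\Theta}Y .
\]
The right side decreases with $\eta$. The lower bound in eq.(\ref{eta}) is concave in $t$, with end values $1/31$ and $1/6$. We may thus replace $\eta$ by the affine function $\eta_0(t)$ with $\eta_0(7/4)=1/32$ and $\eta_0(3)=1/6$. Correspondingly, $\Theta$ becomes $\Theta_0=\frac{11}{15}+\frac{13}{120}r^2$.

Now use $4/Y\ge8-4Y$ and $(\frac16-\eta_0)(4-r^2)\ge0$, and minimize the subtracted terms over $u>0$. This gives $G_1+G_2\le\Psi$, where
\[
\Psi=2t+\frac43-2\eta_0-\frac{r^2}{12}-\Theta_0\Big(\frac a\mu+4\mu-16xa\mu\Big)-8\sqrt{\Theta_0Z},
\qquad Z=a\mu+\frac{\eta_0\mu^2}2 .
\]
At fixed $a$, $\Psi$ is convex in $t$. Indeed $\Theta_0x$ is convex, the geometric mean of the affine functions $\Theta_0$ and $Z$ is concave, and the other terms are affine. It remains to check the two ends.

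\emph{At $t=7/4$.} Put $p=a\mu\le1/4$. We have $a/\mu+4\mu=3+(1-4p)/\mu\ge4-4p$ and $16x\le6$. Using $\Theta_0\ge1$,
\[
-\Psi\ge\sqrt{64p+\mu^2}-\tfrac{13}{24}-10p .
\]
This is positive, because $64p+\mu^2=62p+\mu(2-\mu)\ge62p+\frac7{16}$, while $(\frac{13}{24}+10p)^2\le\frac3{10}+36p$.

\emph{At $t=3$.} Here
\[
-\Psi=\frac76\Big(\frac1\mu-1+4\mu^2\Big)+8\sqrt{\frac{7Z}6}-\frac{20}3,\qquad
Z=\mu-\frac{11}{12}\mu^2\in\Big[\frac1{12},\frac3{11}\Big].
\]
The inequality $8\sqrt{7Z/6}\ge\frac85+\frac{32}3Z$ holds at both ends of this interval ($2.494>2.489$ and $4.512>4.510$). By concavity it holds throughout. Hence
\[
-90\mu\,\Psi\ge105-561\mu+960\mu^2-460\mu^3 .
\]
The cubic equals $105$ at $\mu=0$ and $44$ at $\mu=1$. Its only local minimum is at $\mu\approx0.417$, where it exceeds $4$. So $\Psi<0$, which completes the proof of eq.(\ref{goal}).

\section{Effect of a local energy}

Suppose the selection in (H) uses $q(P)+\tr(PLP)$, where $L$ is any positive semidefinite $3\times3$ matrix attached to the block. Then $\sqrt2\le\R$ for all $\nu$, and $\R\le\R_+$ for $0\le\nu\le1/3$.

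For the lower bound, the added term replaces $A$ by $A+L$ in $T$, and eq.(\ref{mono}) is unchanged. With $a_i$ now the eigenvalues of $A+L$, we have $D-N\le o\le h\le N$. Thus $\theta\ge1/2$.

For the upper bound, the reflection average of appendix A makes $L$ diagonal. Replace $L$ by additional weights $L_{ii}/x$ on the three axes. This leaves $Q$ unchanged and lowers each $O_{ij}$, so $\theta$ cannot decrease. After normalization, the new form is of the type treated in appendix A.

\begin{table}[ht!]
\caption{\textbf{Measured and predicted ratios.} The first two numerical columns are formed from table I of \cite{shukla}, which draws on \cite{mb,plt}. A star marks a glass whose $c_t$ is starred there. The last three columns are eqs.(\ref{disc}), (\ref{sphere}) and (\ref{up}), the last given only for $r\le2$. The lower bound is $1.51$ in every row.}
\begin{ruledtabular}
\begin{tabular}{lccccc}
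Glass & $c_l/c_t$ & $\gamma_l/\gamma_t$ & $\R_{\rm disc}$ & $\R_{\rm sphere}$ & $\R_+$\\
\hline
a-SiO$_2$ & 1.53 & 1.60 & 1.56 & 1.59 & 1.74\\
LASF & 1.57 & 1.59 & 1.57 & 1.61 & 1.75\\
BK7 & 1.63 & 1.38 & 1.57 & 1.63 & 1.77\\
SF4 & 1.69 & 1.50 & 1.57 & 1.66 & 1.78\\
LAT & 1.71 & 1.74 & 1.57 & 1.66 & 1.78\\
SF59 & 1.73 & 1.57 & 1.58 & 1.67 & 1.79\\
V52 & 1.84 & 1.67 & 1.58 & 1.72 & 1.82\\
As$_2$S$_3$ & 1.85 & 1.53 & 1.58 & 1.72 & 1.82\\
PS & 1.87 & 1.54 & 1.58 & 1.73 & 1.82\\
BALNA & 1.87 & 1.67 & 1.58 & 1.73 & 1.82\\
a-Se & 1.90 & 1.79 & 1.58 & 1.75 & 1.83\\
LiCl:7H$_2$O$^*$ & 2.00 & 1.59 & 1.59 & 1.79 & 1.86\\
Zn-Glass & 2.00 & 1.84 & 1.59 & 1.79 & 1.86\\
PMMA & 2.01 & 1.44 & 1.59 & 1.79 & \\
PC$^*$ & 2.17 & 1.56 & 1.59 & 1.87 & \\
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{thebibliography}{99}
\bibitem{ahv} P. W. Anderson, B. I. Halperin and C. M. Varma, Philos. Mag. 25, 1 (1972); W. A. Phillips, J. Low Temp. Phys. 7, 351 (1972).
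\bibitem{plt} R. O. Pohl, X. Liu and E. Thompson, Rev. Mod. Phys. 74, 991 (2002).
\bibitem{mb} J. F. Berret and M. Meissner, Z. Phys. B 70, 65 (1988).
\bibitem{zl} D. Zhou and A. J. Leggett, arXiv:1510.05528.
\bibitem{yc} C. C. Yu and H. M. Carruzzo, arXiv:2101.02787.
\bibitem{anghel} D. V. Anghel, T. K\"uhn, Y. M. Galperin and M. Manninen, Phys. Rev. B 75, 064202 (2007); arXiv:0710.0720.
\bibitem{vl} D. C. Vural and A. J. Leggett, J. Non-Cryst. Solids 357, 3528 (2011).
\bibitem{shukla} P. Shukla, arXiv:2101.00492.
\bibitem{lw} V. Lubchenko and P. G. Wolynes, Phys. Rev. Lett. 87, 195901 (2001); arXiv:cond-mat/0506708.
\bibitem{buch} U. Buchenau, arXiv:1110.5066.
\bibitem{mk} G. W. Milton and R. V. Kohn, J. Mech. Phys. Solids 36, 597 (1988).
\bibitem{esh} J. D. Eshelby, Proc. R. Soc. London A 241, 376 (1957).
\bibitem{kh} A. G. Khachaturyan, \emph{Theory of Structural Transformations in Solids} (Wiley, New York, 1983).
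\bibitem{spm} V. G. Karpov, M. I. Klinger and F. N. Ignatiev, Sov. Phys. JETP 57, 439 (1983).
\bibitem{pop} T. Popoviciu, An. \c{S}tiin\c{t}. Univ. Al. I. Cuza Ia\c{s}i, Sec\c{t}. Mat. 11B, 155 (1965).
\bibitem{cw} H. Cang and Y. Wang, arXiv:2612.13895.
\end{thebibliography}

\end{document}
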